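\documentclass[10pt, twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\Pen}{\mathrm{Pen}}

\begin{document}

\title{Degrees of freedom for arbitrary estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every measurable estimator of a Gaussian mean in $\R^n$ there is a statistic that can take the place of the divergence in Stein's lemma. Its expectation equals the degrees of freedom up to any prescribed inverse power of $n$. When the residual has norm of order $\sqrt n$, it gives an estimate of the squared error loss with an error of order $n^{7/8}$, uniformly in the mean. For penalized least squares with an arbitrary penalty we give an explicit statistic with an error of order $n^{5/6}$. The probability of an error of order $n$ can be held at order $n^{-1/2}\log n$, and this is optimal already for best subset selection. As a consequence we obtain the exact minimax order of all moments of the error above the fourth, and above the third for penalized least squares. For the root mean squared error in the general class, the exponent is shown to lie between $5/6$ and $7/8$.
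\end{abstract}

\maketitle

\section{Introduction}

The training error of an estimator of a Gaussian mean is too optimistic, and the degrees of freedom measure by how much, see \cite{Efron} and \cite{Ye}. For an almost differentiable estimator, Stein's lemma \cite{Stein} identifies the degrees of freedom with the expected divergence. The divergence can be computed from the data, and this leads to Stein's unbiased risk estimate. Bellec and Zhang \cite{BZ} computed the mean squared distance between that estimate and the actual loss for estimators with a square integrable weak gradient.

Variable selection produces jumps, and then the divergence is biased. Tibshirani \cite{Tib} computed the bias for hard thresholding. Hansen and Sokol \cite{HS} represented it by a singular measure for projections onto closed sets, and left its estimation as an open problem. Mikkelsen and Hansen \cite[Theorem 2.4]{MH} treated estimators that are locally Lipschitz on each of finitely many open sets, under growth conditions on the estimator and on the boundaries of the sets. They wrote the bias as a boundary integral. This integral depends on the unknown mean. They proposed smoothing estimates of it for lasso-OLS and, through an approximation, for best subset selection, and assessed these by simulation.

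A different approach is to refit on perturbed data, as in \cite{Breiman}, \cite{Ye} and \cite{Tian}. The coupled bootstrap of Oliveira, Lei and Tibshirani \cite{OLT} applies to every estimator and is unbiased for the risk at an inflated noise level. Its Monte Carlo variance is reduced by antithetic sampling in \cite{LPS} and \cite{CLP}; the latter paper allows finitely many jumps. None of these results says whether the loss of a given discontinuous estimator, on the data actually observed, can be estimated consistently.

The first main contribution of this paper is Theorem \ref{theo:main}, which shows that it always can. The theorem drops all the regularity assumptions of \cite{MH}, and it represents the degrees of freedom by a statistic instead of an integral involving the mean. The representation has a remainder of order $n^{-k}$ for any $k$, and some remainder is unavoidable. The theorem also bounds the distance between the resulting risk estimate and the loss. Its proof is not constructive.

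The second main contribution is an explicit statistic, with a better error bound, for all penalized or constrained least squares estimators. It is given in Section \ref{sec:pen} and covers best subset selection with any design matrix.

Section \ref{sec:best} shows that both tail bounds are attained for errors of order $n$, including their logarithmic factors, and derives minimax rates. The proofs of Theorem \ref{theo:main} and of the lower bounds are in the appendix.

\section{A general estimate of degrees of freedom}

We observe $Y=\mu+Z$, where $Z\sim\mathcal N(0,I)$ in $\R^n$ and $\mu\in\R^n$ is unknown. Any other known variance reduces to this case by scaling. An \emph{estimator} is a Borel map $\hat\mu:\R^n\to\R^n$. A \emph{statistic} is a real Borel function of $Y$, which may depend on the map $\hat\mu$ but not on $\mu$. We write $\|\cdot\|$ for the Euclidean norm and $\psi$ for the density of $Z$. The letters $c$ and $C$ denote positive numerical constants that may change from line to line, and other dependence is shown by a subscript.

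\begin{defi}
The residual, the loss and the realized degrees of freedom of $\hat\mu$ are
\[
r(y)=y-\hat\mu(y),\qquad \Loss=\|\hat\mu(Y)-\mu\|^2,\qquad D=\langle Y-\mu,\hat\mu(Y)-\mu\rangle .
\]
If $\hat\mu(Y)$ has finite second moment, its degrees of freedom are
\[
\df(\hat\mu)=\sum_{i=1}^n\mathrm{cov}(Y_i,\hat\mu(Y)_i)=ED .
\]
\end{defi}

With $S=\langle Z,r(Y)\rangle$ we have $D=\|Z\|^2-S$ and $\Loss=\|r(Y)\|^2+\|Z\|^2-2S$. A statistic $\widehat S$ thus gives the estimates
\begin{equation}\label{eq:est}
\widehat D=n-\widehat S,\qquad \widehat L=\|r(Y)\|^2-n+2\widehat D ,
\end{equation}
whose errors are
\begin{equation}\label{eq:err}
\begin{aligned}
\widehat D-D&=(S-\widehat S)-(\|Z\|^2-n),\\
\widehat L-\Loss&=2(S-\widehat S)-(\|Z\|^2-n).
\end{aligned}
\end{equation}
If $\widehat D$ is the divergence, then $\widehat L$ is Stein's risk estimate.

\begin{theo}\label{theo:main}
Let $\hat\mu$ be any estimator.
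\begin{enumerate}[(a)]
\item There is a statistic $\widehat S$ with $|\widehat S|\le2\sqrt n\|r(Y)\|$ such that, for all $\mu\in\R^n$ and $x\ge1$,
\[
P\Big(|\widehat D-D|+|\widehat L-\Loss|>Cx\big(n^{3/8}\|r(Y)\|+\sqrt n\big)\Big)\le\frac{C\log(ex)}{x^4}.
\]
\item For each integer $k\ge1$ there is a statistic $\widehat D_k$ such that, for all $\mu$ with $\varrho\coloneqq(E\|r(Y)\|^8)^{1/8}<\infty$,
\[
|\df(\hat\mu)-E\widehat D_k|\le C_kn^{-k}\varrho
\quad\text{and}\quad
\|\widehat D_k-D\|_{L^2}\le C_k\big(n^{3/8}\varrho+\sqrt n\big).
\]
\end{enumerate}
\end{theo}

Since $\|r(Y)\|\le\|Z\|+\sqrt{\Loss}$, the residual has norm of order at most $\sqrt n$ whenever the loss is $O(n)$. The error in (a) is then $O_P(n^{7/8})$, so the loss per coordinate is estimated consistently.

\begin{rem}
Two features of the theorem cannot be removed.
\begin{enumerate}[a)]
\item {\bf The remainder.} Under Assumption 2.2 of \cite{MH}, their Theorem 2.4 reads
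\[
\df(\hat\mu)=E\,\mathrm{div}(\hat\mu)(Y)+\int\psi(y-\mu)\,\nu(dy),
\]
where $\nu$ is a signed measure on a Lebesgue null set that records the jumps. Suppose that this holds for all $\mu$ and that $ET(Y)=\df(\hat\mu)$ for all $\mu$. Uniqueness of Laplace transforms gives $\nu(dy)=(T-\mathrm{div}(\hat\mu))\,dy$, and hence $\nu=0$. So no statistic is exactly unbiased when the boundary term is present.
\item {\bf The target.} For $\hat\mu(y)=y1_{(y_1>0)}$ we have $\df(\hat\mu)=n\Phi(\mu_1)$, with $\Phi$ the normal distribution function. The means $0$ and $(1,0,\ldots,0)$ cannot be distinguished consistently, so no statistic is within $o_P(n)$ of $\df(\hat\mu)$ for both. Consistency must therefore refer to $D$ and not to its expectation.
\end{enumerate}
\end{rem}

The theorem is deduced from the following result with $v=r/\|r\|$.

\begin{prop}\label{prop:contrast}
Let $v:\R^n\to\R^n$ be Borel with $\|v\|\le1$. There is a Borel function $t$ with $|t|\le2\sqrt n$ such that, for all $\mu\in\R^n$ and $x\ge1$,
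\[
P\big(|\langle Z,v(Y)\rangle-t(Y)|>Cxn^{3/8}\big)\le Cx^{-4}\log(ex).
\]
\end{prop}

In other words, a contrast $\langle\mu,v(Y)\rangle$ selected by any known rule has a confidence interval of length $O(n^{3/8})$ at each fixed level. Scheff\'e's interval \cite{Scheffe}, which protects against all rules at once, has length of order $\sqrt n$.

The proof is in Appendix \ref{app:main}. By convex duality it suffices to treat a random mean with a known prior. A second, very noisy observation would reveal the mean in the single direction $v(Y)$. But such an observation hardly changes the posterior mean, because it hardly changes the noise level. The posterior must therefore have been concentrated in that direction already.

\begin{exam}[The lasso-OLS estimator]
Let $X$ be any $n\times p$ matrix, and let $\hat\mu$ project onto the columns selected by the lasso with parameter $\lambda$. Refitting does not increase the norm of the residual, so
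\[
\|r(Y)\|\le\|Z\|+\rho,\qquad \rho^2=\min_\beta\ \|\mu-X\beta\|^2+2\lambda\|\beta\|_1 .
\]
The loss of lasso-OLS can thus be estimated within $O_P(n^{3/8}(\sqrt n+\rho))$, uniformly over designs. Theorem \ref{theo:main} also applies when $\lambda$ is tuned on the same data, since the tuned procedure is again an estimator. \hfill$\square$
\end{exam}

\section{Risk estimation for penalized least squares}\label{sec:pen}

Let $\Pen:\R^n\to[0,\infty]$ be lower semicontinuous and not identically infinite. Put
\[
F(y)=\min_{\theta\in\R^n}\ \tfrac12\|y-\theta\|^2+\Pen(\theta),
\]
and let $\hat\mu(y)$ be a Borel choice of minimizer. This includes the projection onto any nonempty closed set. It also includes best subset selection, for which $\Pen(\theta)=\lambda\min\{\|\beta\|_0\mid X\beta=\theta\}$.

The function $\rho=\sqrt{2F}$ is an infimum of $1$-Lipschitz functions, so it is $1$-Lipschitz, and $\|r\|\le\rho$. Taking $\theta=\hat\mu(y)$ in the definition of $F(y+h)$ gives
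\begin{equation}\label{eq:semi}
F(y+h)\le F(y)+\langle r(y),h\rangle+\tfrac12\|h\|^2 .
\end{equation}
Thus $F$ is locally Lipschitz with gradient $r$ almost everywhere. For projections, this potential underlies the representation in \cite{HS}. We will estimate $S$ by a smoothed Laplacian of $F$.

\begin{exam}
For best subset selection with $X=I$ we have $F(y)=\sum_i\min(y_i^2/2,\lambda)$. With $b=\sqrt{2\lambda}$ it holds in the sense of distributions that
\[
n-\Delta F=\sum_i\big(1_{(|y_i|>b)}+b\,\delta_b(y_i)+b\,\delta_{-b}(y_i)\big).
\]
Integration against $\psi(y-\mu)$ recovers the formula of \cite{Tib}. The Laplacian accounts for both the divergence and the jumps. \hfill$\square$
\end{exam}

Let $W\sim\mathcal N(0,I)$ be independent of $Y$. For $0<\varepsilon\le1$ define
\begin{equation}\label{eq:Seps}
S_\varepsilon(y)=\frac{EF(y+\sqrt a\,W)-F(y)}{\varepsilon},\qquad a=2\varepsilon+\varepsilon^2 .
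\end{equation}
A single value of $\varepsilon$ suffices for a bound on the mean absolute error. For the tail bound we combine several values by Lepski's method \cite{Lepski}:
\begin{itemize}
\item For the integers $j\ge0$ with $2^j\le n^{1/6}$, compute $S_{\varepsilon_j}(Y)$ with
\[
\varepsilon_j=\tfrac15\,4^{-j}n^{-2/3}\log(e2^j).
\]
\item Let $I_j$ be the closed interval with center $S_{\varepsilon_j}(Y)$ and radius $2^jw$, where $w=500\,n^{1/3}(\rho(Y)+\sqrt n)$.
\item Take the midpoint of $\bigcap_{j\ge k}I_j$ for the smallest $k$ that makes it nonempty. Truncate it at $\pm2\sqrt n\|r(Y)\|$ and call the result $\widehat S$.
\end{itemize}
The numerical constants have not been optimized.

\begin{theo}\label{theo:pen}
Let $\mu\in\R^n$ and $B=\rho(\mu)+\sqrt n$.
\begin{enumerate}[(a)]
\item The estimates \eqref{eq:est} based on $S_{\varepsilon_0}(Y)$ satisfy
\[
E|\widehat D-D|+E|\widehat L-\Loss|\le Cn^{1/3}B .
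\]
\item The estimates \eqref{eq:est} based on $\widehat S$ satisfy, for all $x\ge1$,
\[
P\big(|\widehat D-D|+|\widehat L-\Loss|>Cxn^{1/3}B\big)\le Cx^{-3}\log(ex).
\]
\end{enumerate}
\end{theo}

For best subset selection with $\mu=X\beta$ we have $\rho(\mu)^2\le2\lambda\|\beta\|_0$. The error is thus of order $n^{5/6}$ whenever $\lambda\|\beta\|_0=O(n)$, with no condition on $X$. For the projection onto a closed set, $\rho(\mu)$ is the distance from $\mu$ to the set.

The theorem rests on a decomposition of the error into a concentrated term and a nonnegative term with a small mean.

\begin{prop}\label{prop:dec}
If $0<\varepsilon\le n^{-2/3}/5$, then
\[
S_\varepsilon(Y)-S=N-G+\tfrac{\varepsilon}2\|Z\|^2,
\]
where $G\ge0$, $EG\le14\,\varepsilon nB$, and $\|N\|_{L^q}\le14B\sqrt{q/\varepsilon}$ for $2\le q\le3n$.
\end{prop}

\begin{proof}
Put $f(z)=F(\mu+z)$ and $f_\varepsilon(z)=F(\mu+(1+\varepsilon)z)$. Let $Z_\phi=Z\cos\phi+W\sin\phi$ and $\phi_0=\arctan\sqrt a$, so that $Z+\sqrt a\,W=(1+\varepsilon)Z_{\phi_0}$. The decomposition holds with
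\[
N=\frac{E\big(f_\varepsilon(Z_{\phi_0})-f_\varepsilon(Z)\mid Z\big)}{\varepsilon},\qquad
G=S+\frac\varepsilon2\|Z\|^2-\frac{f_\varepsilon(Z)-f(Z)}{\varepsilon}.
\]
Taking $h=\varepsilon Z$ in \eqref{eq:semi} shows that $G\ge0$.

We have $a\le3\varepsilon$ and $na^2\le1/2$. By Lemma \ref{lem:lr}, $Ef_\varepsilon(Z)=E[f(Z)\Lambda_a]$, where
\[
\Lambda_a=1+\tfrac a2(\|Z\|^2-n)+Q,\qquad EQ=0,\qquad \|Q\|_{L^2}\le13n\varepsilon^2 .
\]
Gaussian integration by parts gives $E[f(Z)(\|Z\|^2-n)]=ES$. Hence
\[
EG=\frac{\varepsilon n}2-\frac\varepsilon2ES-\frac1\varepsilon\,\mathrm{cov}(f(Z),Q).
\]
Since $\|r(Y)\|\le\rho(\mu)+\|Z\|$, we have $E\|r(Y)\|^2\le B^2$. It follows that $|ES|\le\sqrt nB$ and, by the Gaussian Poincar\'e inequality, that $\mathrm{var}f(Z)\le B^2$. This proves the bound on $EG$.

For $N$ we use the rotation argument of Maurey and Pisier \cite{Pisier}. The derivative $Z_\phi'$ is standard normal and independent of $Z_\phi$, and almost surely
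\[
f_\varepsilon(Z_{\phi_0})-f_\varepsilon(Z)=\int_0^{\phi_0}\langle\nabla f_\varepsilon(Z_\phi),Z'_\phi\rangle\,d\phi .
\]
A standard normal variable has $L^q$-norm at most $\sqrt q$, and $\|Z\|$ has $L^q$-norm at most $\sqrt{n+q}\le2\sqrt n$. Moreover, $\|\nabla f_\varepsilon(z)\|\le2(\rho(\mu)+2\|z\|)$. The inequalities of Jensen and Minkowski give $\|N\|_{L^q}\le8B\phi_0\sqrt q/\varepsilon$, and $\phi_0\le\sqrt{3\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:pen}]
By \eqref{eq:err} and $E(\|Z\|^2-n)^4\le Cn^2$, it suffices to prove the bounds for the error in estimating $S$. Part (a) is then Proposition \ref{prop:dec} with $q=2$.

For (b), let $A$ be the event $\|Z\|\le2\sqrt n$. On $A$ we have $B/3\le\rho(Y)+\sqrt n\le3B$. Apply Proposition \ref{prop:dec} with $\varepsilon=\varepsilon_j$ and $q=3\log(e2^j)$. Markov's inequality gives
\[
P(|N|>150\cdot2^jn^{1/3}B)\le e^{-q}\le8^{-j},\qquad
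P(G>2^jn^{1/3}B)\le3\cdot8^{-j}\log(e2^j).
\]
On $A$ we also have $\varepsilon_j\|Z\|^2/2\le n^{1/3}B$ and $152\,n^{1/3}B\le w$. Therefore
\[
P(A,\ S\notin I_j)\le4\cdot8^{-j}\log(e2^j).
\]
Truncation does not increase the error on $A$. For $x\le n^{1/6}$, Lemma \ref{lem:lepski} with $k=\lfloor\log_2x\rfloor$ and a union bound yield
\[
P\big(A,\ |\widehat S-S|>3000\,xn^{1/3}B\big)\le Cx^{-3}\log(ex).
\]
For $x>n^{1/6}$ this probability is zero, because $|\widehat S-S|\le4\sqrt n\|r(Y)\|\le12\sqrt nB$ on $A$. On $A^c$ the error is at most $2\|Z\|(1+\|Z\|)B$. By \eqref{eq:far} and Markov's inequality, $A^c$ contributes at most $Cx^{-3}$.
\end{proof}

\section{Best subset selection and lower bounds}\label{sec:best}

Suppose that $\|r(Y)\|$ and $B$ are of order $\sqrt n$. Take $x$ of order $n^{1/8}$ in Theorem \ref{theo:main}, or of order $n^{1/6}$ in Theorem \ref{theo:pen}. Both theorems then bound the probability of an error of order $n$ by a multiple of $n^{-1/2}\log n$. The next result shows that this is the correct order.

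\begin{theo}\label{theo:lower}
The following holds for all sufficiently large $n$.
\begin{enumerate}[(a)]
\item There is an $n\times2^n$ design matrix such that, for best subset selection with $\lambda=5n/4$, every statistic $\widehat L$ satisfies
\[
\sup_{\|\mu\|\le2\sqrt n}P\big(|\widehat L-\Loss|\ge n/5\big)\ge\frac{c\log n}{\sqrt n}.
\]
The same is true if $\hat\mu(y)$ is replaced by $y$ wherever $\|r(y)\|>2\sqrt n$.
\item There is an estimator with $\|r\|\le\sqrt n$ for which every statistic $\widehat L$ satisfies
\[
\sup_{\mu\in\R^n}P\big(|\widehat L-\Loss|\ge cn^{5/6}\big)\ge c .
\]
\end{enumerate}
\end{theo}

The proof is in Appendix \ref{app:lower}. It uses a random code at the capacity of the Gaussian channel, as in \cite{PPV}. Elder \cite{Elder} used codes in a related way to obtain posterior uncertainty in a data dependent direction.

To state the resulting rates, define
\[
\mathcal R_q=\sup_{\hat\mu:\ \|r\|\le2\sqrt n}\ \inf_{\widehat L}\ \sup_{\mu\in\R^n}\|\widehat L-\Loss\|_{L^q}.
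\]
Define $\mathcal R_q^{\mathrm{pen}}$ in the same way, with the first supremum over the estimators of Section \ref{sec:pen} and the last over the means with $\rho(\mu)\le2\sqrt n$.

\begin{cor}\label{cor:rates}
As $n\to\infty$, with constants depending only on $q$,
\begin{align*}
\mathcal R_q&\asymp n^{1-1/(2q)}(\log n)^{1/q}&&\text{for } q>4,\\
\mathcal R^{\mathrm{pen}}_q&\asymp n^{1-1/(2q)}(\log n)^{1/q}&&\text{for } q>3 .
\end{align*}
Moreover, $cn^{5/6}\le\mathcal R_q\le C_qn^{7/8}$ for $1\le q<4$, and $\mathcal R^{\mathrm{pen}}_q\le C_qn^{5/6}$ for $1\le q<3$.
\end{cor}

\begin{proof}
The lower bounds follow from Theorem \ref{theo:lower}, since $\rho(\mu)\le\|\mu\|$ for best subset selection. In both classes $\|r(Y)\|\le2\sqrt n+\|Z\|$, so the estimates of Theorems \ref{theo:main}(a) and \ref{theo:pen}(b) satisfy $|\widehat L-\Loss|\le C\max(n,\|Z\|^2)$. Integrating the tail bound of Theorem \ref{theo:main} and using \eqref{eq:far} gives
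\[
E|\widehat L-\Loss|^q\le C_qn^{7q/8}\Big(1+\int_1^{Cn^{1/8}}x^{q-5}\log(ex)\,dx\Big).
\]
This is $O(n^{7q/8})$ for $q<4$ and $O(n^{q-1/2}\log n)$ for $q>4$. In the penalized class the same argument applies with $n^{5q/6}$, $n^{1/6}$ and $x^{q-4}$ in place of $n^{7q/8}$, $n^{1/8}$ and $x^{q-5}$.
\end{proof}

\section{Discussion}

Consistent estimation of the loss requires no regularity of the estimator. Regularity does affect the accuracy. For $1$-Lipschitz estimators with residuals of order $\sqrt n$, Stein's estimate has an error of order $\sqrt n$ by \cite{BZ}. Theorem \ref{theo:lower} shows that no such bound holds in general, and that in mean square it fails for best subset selection.

We have not determined the minimax rates for low moments. In particular, for the root mean squared error we only prove
\[
cn^{5/6}\le\mathcal R_2\le Cn^{7/8},\qquad cn^{3/4}\sqrt{\log n}\le\mathcal R_2^{\mathrm{pen}}\le Cn^{5/6}.
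\]
The design in Theorem \ref{theo:lower}(a) has exponentially many columns, and better rates may be possible for smaller designs.

Theorem \ref{theo:main} is an existence result. An explicit statistic with the same guarantee for lasso-OLS, which is not given by a penalized criterion, would be of interest. The statistic of Section \ref{sec:pen} is explicit, but it requires optimal objective values and the Gaussian integral in \eqref{eq:Seps}, and we have not analyzed the effect of approximating these. Finally, all the results assume Gaussian noise with known variance.

\appendix
\section{Additional results and proofs}

\subsection{Auxiliary results}

The concentration inequality $P(\|Z\|>\sqrt n+u)\le e^{-u^2/2}$ implies that
\begin{equation}\label{eq:far}
E\big[\|Z\|^q1_{(\|Z\|>2\sqrt n)}\big]\le C_q\qquad\text{for all } q\ge0 .
\end{equation}
For $a\ge0$ define the likelihood ratio
\[
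\Lambda_a=\Lambda_a(Z)=(1+a)^{-n/2}\exp\Big(\frac{a\|Z\|^2}{2(1+a)}\Big).
\]

\begin{lem}\label{lem:lr}
We have $Ef(\sqrt{1+a}\,Z)=E[f(Z)\Lambda_a]$ whenever either side is defined. For $a,b\in[0,1)$,
\begin{equation}\label{eq:kernel}
E\Lambda_a\Lambda_b=(1-ab)^{-n/2}=\sum_{m\ge0}c_m(ab)^m,\qquad 0\le c_m\le n^m .
\end{equation}
If $na^2\le1/2$, then
\[
E(\Lambda_a-1)^2\le2na^2,\qquad E\big(\Lambda_a-1-\tfrac a2(\|Z\|^2-n)\big)^2\le2n^2a^4 .
\]
If $na^2\le1/242$, then $E\Lambda_a^{12}\le2$.
\end{lem}

\begin{proof}
The first claim is a change of variables. Formula \eqref{eq:kernel} follows from $Ee^{s\|Z\|^2/2}=(1-s)^{-n/2}$, with $c_m=\prod_{j<m}(n/2+j)/(j+1)$. Using $E[\Lambda_a(\|Z\|^2-n)]=na$ and $\mathrm{var}\|Z\|^2=2n$, the two second moments equal $\sum_{m\ge1}c_ma^{2m}$ and $\sum_{m\ge2}c_ma^{2m}$. These are bounded by geometric series. Finally,
\[
E\Lambda_a^{12}=\big((1+a)^{11}(1-11a)\big)^{-n/2}\le(1-121a^2)^{-n/2}\le2. \qedhere
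\]
\end{proof}

\begin{lem}\label{lem:lepski}
Let $I_0,I_1,\ldots$ be a finite or infinite sequence of closed intervals, where $I_j$ has radius $2^jw$. Let $t$ be the midpoint of the first nonempty set among the intersections $\bigcap_{j\ge k}I_j$, and let $t=0$ if all are empty. If $s\in I_j$ for all $j\ge k$, then $|t-s|\le2^{k+1}w$.
\end{lem}

\begin{proof}
The $k$th intersection is nonempty, so both $t$ and $s$ belong to $I_k$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{app:main}

We begin with the Bayesian form of Proposition \ref{prop:contrast}. The first step of its proof bounds the change of the minimum mean squared error with the noise level. Bounds of this type are studied in \cite{Dytso}.

\begin{lem}\label{lem:bayes}
Let $\Theta$ be independent of $Z$ and take finitely many values in $\R^n$. Put $Y=\Theta+Z$ and $m=E(\Theta\mid Y)$. If $v$ is Borel with $\|v\|\le1$, then for $x\ge1$,
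\[
E\big(|\langle\Theta-m,v(Y)\rangle|-xn^{3/8}\big)_+^2\le641\,n^{3/4}x^{-2}\log(ex).
\]
\end{lem}

\begin{proof}
Let $a>0$, and let $W\sim\mathcal N(0,I)$ be independent of $(\Theta,Z)$. Put $U=\Theta+W/\sqrt a$ and $m'=E(\Theta\mid Y,U)$. By sufficiency $m'=f(Y')$ for a function $f$ of
\[
Y'=\frac{Y+aU}{1+a}=\Theta+\frac{Z'}{\sqrt{1+a}},
\]
where $Z'$ is standard normal and independent of $\Theta$. Write $M=E\|\Theta-m\|^2$ and $M'=E\|\Theta-m'\|^2$. We claim that
\begin{equation}\label{eq:mmse}
E\|m'-m\|^2=M-M'\le10\,an^{3/2}.
\end{equation}
The equality is orthogonality of martingale increments. If $na^2>1/2$, the inequality follows from $M\le n$. Otherwise we use the optimality of $m$ and Lemma \ref{lem:lr} to get
\[
M\le E\|\Theta-f(\Theta+Z)\|^2=E\big[\|\Theta-m'\|^2\Lambda_a(Z')\big].
\]
Since $\|\Theta-m'\|\le\|Z'-E(Z'\mid Y')\|$, we have $E\|\Theta-m'\|^4\le16E\|Z'\|^4\le48n^2$. The Cauchy--Schwarz inequality gives $M-M'\le(48n^2\cdot2na^2)^{1/2}$, which proves \eqref{eq:mmse}.

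Next put $\zeta=\langle W,v(Y)\rangle$ and $\eta=\zeta-E(\zeta\mid Y,U)$. As $\Theta=U-W/\sqrt a$,
\[
\langle\Theta-m',v(Y)\rangle=-\eta/\sqrt a .
\]
Given $Y$, the variable $\zeta$ is centered normal with variance at most one. The inequalities of Cauchy--Schwarz and Jensen give $Ee^{b\eta}\le e^{2b^2}$ for all real $b$. Hence $P(|\eta|>u)\le2e^{-u^2/8}$, and by integration $E(|\eta|-u)_+^2\le16e^{-u^2/8}$. Together with \eqref{eq:mmse} this yields
\[
E\big(|\langle\Theta-m,v(Y)\rangle|-s\big)_+^2\le20\,an^{3/2}+32\,a^{-1}e^{-as^2/8}.
\]
Take $s=xn^{3/8}$ and $a=32s^{-2}\log(ex)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contrast}]
Fix $x\ge1$, and put $s=xn^{3/8}$ and $b=700\,n^{3/4}x^{-2}\log(ex)$. For $t$ in the Hilbert space $H=L^2(\psi(y)\,dy)$ define
\[
R(\mu,t)=E\big(|\langle Z,v(\mu+Z)\rangle-t(\mu+Z)|-s\big)_+^2,
\]
and let $K_\mu=\{t\in H\mid R(\mu,t)\le b\}$. Each $K_\mu$ is convex. It is closed by Fatou's lemma, because a convergent sequence in $H$ has a subsequence that converges Lebesgue almost everywhere. So each $K_\mu$ is weakly closed. The set $K_0$ is bounded and hence weakly compact. It follows that $\bigcap_\mu K_\mu$ is nonempty provided that all finite intersections are.

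Suppose that $K_{\mu_1}\cap\dots\cap K_{\mu_l}$ is empty. Then $(b,\ldots,b)$ lies outside the nonempty convex set
\[
\{u\in\R^l\mid\text{there is } t\in H\text{ with } u_i\ge R(\mu_i,t)\text{ for all } i\}.
\]
This set is closed under increasing a coordinate, so a separating hyperplane has a nonnegative normal vector. We thus obtain a probability vector $\pi$ such that $\sum_i\pi_iR(\mu_i,t)\ge b$ for every $t\in H$ whose $l$ risks are finite. Let $m(y)$ be the posterior mean under the prior $\pi$. The function $t(y)=\langle y-m(y),v(y)\rangle$ has at most linear growth, so it is such a function. Its error is $\langle m(Y)-\Theta,v(Y)\rangle$, and Lemma \ref{lem:bayes} gives a contradiction.

For each $j\ge0$ we can therefore choose a Borel function $t_j$ that belongs to all the sets $K_\mu$ for $x=2^j$. With $w=2n^{3/8}$, Markov's inequality gives
\[
P\big(|\langle Z,v(Y)\rangle-t_j(Y)|>2^jw\big)\le700\cdot16^{-j}\log(e2^j)
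\]
for all $\mu$. Combine the intervals $[t_j-2^jw,t_j+2^jw]$ as in Lemma \ref{lem:lepski}. A union bound over $j\ge\lfloor\log_2x\rfloor$ shows that the resulting Borel function $t$ satisfies the claimed tail bound.

Finally, truncate $t$ at $\pm2\sqrt n$. This does not increase the error when $\|Z\|\le2\sqrt n$. Otherwise the new error is at most $2\|Z\|$, which by \eqref{eq:far} adds at most $Cx^{-4}$ to the probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply Proposition \ref{prop:contrast} with $v=r/\|r\|$, where $0/0=0$, and put $\widehat S(y)=\|r(y)\|t(y)$. Part (a) follows from \eqref{eq:err} and $E(\|Z\|^2-n)^4\le Cn^2$.

For (b) we estimate the bias of $\widehat S$ at inflated noise levels, using the splitting device of \cite{Tian} and \cite{OLT}, and extrapolate to the actual level. Put
\[
g(y)=\langle y-\mu,r(y)\rangle-\widehat S(y).
\]
Then $g(Y)=S-\widehat S=\|r(Y)\|\xi$, where $\|\xi\|_{L^3}\le Cn^{3/8}$ by Proposition \ref{prop:contrast}. With $W\sim\mathcal N(0,I)$ independent of $Y$ and $0<a\le n^{-3/4}/24$, define
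\[
H_a(y)=E\Big[\frac{1+a}{\sqrt a}\langle W,r(y+\sqrt a\,W)\rangle-\widehat S(y+\sqrt a\,W)\Big],
\]
and let $H_a(y)=0$ where the integrand is not integrable. This function does not involve $\mu$.

Let $\tilde Y=Y+\sqrt a\,W$ and $V=Z-W/\sqrt a$. These vectors are uncorrelated and hence independent, and
\[
\frac{1+a}{\sqrt a}\langle W,r(\tilde Y)\rangle-\widehat S(\tilde Y)=g(\tilde Y)-\langle V,r(\tilde Y)\rangle .
\]
Lemma \ref{lem:lr} and H\"older's inequality give
\begin{align*}
Eg(\tilde Y)^2&\le\varrho^2\|\xi\|_{L^3}^2\|\Lambda_a\|_{L^{12}}\le Cn^{3/4}\varrho^2,\\
E\langle V,r(\tilde Y)\rangle^2&=(1+a^{-1})E\big[\|r(Y)\|^2\Lambda_a\big]\le Ca^{-1}\varrho^2 .
\end{align*}
Moreover, $\langle V,r(\tilde Y)\rangle$ has mean zero. Conditioning on $Y$ therefore shows that
\begin{equation}\label{eq:H}
EH_a(Y)=E[g(Y)\Lambda_a],\qquad \|H_a(Y)\|_{L^2}\le C(n^{3/8}+a^{-1/2})\varrho .
\end{equation}

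Let $K=4k+2$ and $\alpha=n^{-3/4}/(24K)$, and define
\[
\widehat D_k=n-\widehat S(Y)+\sum_{j=1}^K(-1)^j\binom Kj H_{j\alpha}(Y).
\]
The bound on $\|\widehat D_k-D\|_{L^2}$ follows from \eqref{eq:err}, \eqref{eq:H} and $\|g(Y)\|_{L^2}\le Cn^{3/8}\varrho$. Since $\Lambda_0=1$, we also have
\[
E\widehat D_k-\df(\hat\mu)=E[g(Y)\Gamma],\qquad \Gamma=\sum_{j=0}^K(-1)^j\binom Kj\Lambda_{j\alpha}.
\]
A $K$th order difference annihilates polynomials of degree below $K$, so \eqref{eq:kernel} gives
\[
E\Gamma^2=\sum_{m\ge K}c_m\Big(\sum_{j=0}^K(-1)^j\binom Kj(j\alpha)^m\Big)^2\le4^K\sum_{m\ge K}(nK^2\alpha^2)^m\le2n^{-K/2}.
\]
The bias is thus at most $Cn^{3/8-K/4}\varrho\le Cn^{-k}\varrho$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:lower}}\label{app:lower}

Throughout, $n$ is sufficiently large. Let $p=2^n$, $\tau=\sqrt{3n}$ and $1\le h\le\frac14\log n$. Let $\psi_0$ be the density of $\mathcal N(0,4I)$. For a unit vector $u$ put
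\[
\ell(u,y)=\log\frac{\psi(y-\tau u)}{p\,\psi_0(y)}=\frac{\|y\|^2}8-\frac{\|y-\tau u\|^2}2
\]
and
\[
A(u)=\{y\mid|\langle y,u\rangle-\tau|\le2,\ -h\le\ell(u,y)\le0\}.
\]
For unit vectors $u_1,\ldots,u_p$ define the disjoint sets
\[
A_j=\{y\in A(u_j)\mid|\langle y,u_i\rangle|<\langle y,u_j\rangle\text{ for all } i\ne j\}.
\]

Consider the prior that draws $\mu$ uniformly from $\{\tau u_1,\ldots,\tau u_p\}$ with probability $1/2$, and from the \emph{diffuse component} $\mathcal N(0,3I)$ otherwise. Under this prior put
\[
\omega=\sum_jP(\mu=\tau u_j,\ Y\in A_j),\qquad \gamma=\sum_jP(Y\in A_j).
\]
For $y\in A_j$ we have $\ell(u_j,y)\le0$. This means that the posterior probability of the diffuse component is at least that of $\tau u_j$. Within the diffuse component the posterior is $\mathcal N(\frac34y,\frac34I)$.

\begin{lem}\label{lem:code}
The vectors $u_j$ can be chosen so that $\omega\ge ch/\sqrt n$. If $h=1$, they can be chosen so that in addition $\gamma\le C\omega$.
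\end{lem}

\begin{proof}
Write $y=\tau u+\zeta u+z$ with $z$ orthogonal to $u$. Then
\[
8\ell(u,y)=3(n-\|z\|^2)+2\tau\zeta-3\zeta^2 .
\]
It follows that, uniformly on $A(u)$,
\begin{equation}\label{eq:norms}
\|y\|^2=4n+O(\sqrt n),\qquad\langle y,u\rangle^2=3n+O(\sqrt n).
\end{equation}
If $|\|z\|^2-n|\le\sqrt n$, then $8\ell$ increases with slope at most $3\tau$ from below $-8h$ to above $0$ as $\zeta$ runs through $[-2,2]$. For $y=\tau u+Z$ this condition on $z$ has probability at least $c$, and $\zeta$ is standard normal and independent of $z$. Hence
\begin{equation}\label{eq:own}
P(\tau u+Z\in A(u))\ge ch/\sqrt n .
\end{equation}

Let $y\in A(u)$ and $\kappa=\langle y,u\rangle/\|y\|$. By \eqref{eq:norms}, $\kappa\in[0.8,0.9]$. With $b=4(1-\kappa^2)$, maximizing over $\|y\|$ gives
\[
-h\le\ell(u,y)=-\tfrac38\|y\|^2+\tau\kappa\|y\|-\tfrac12\tau^2\le\tfrac n2(1-b)\le-\tfrac n2\log b .
\]
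Thus $(1-\kappa^2)^{n/2}\le e^h/p$. If $u'$ is uniform on the unit sphere, each of its coordinates has density at most $\sqrt n(1-s^2)^{(n-3)/2}$. Integrating over $|s|\ge\kappa$, we get
\begin{equation}\label{eq:cap}
P\big(|\langle y,u'\rangle|\ge\langle y,u\rangle\big)\le\frac{C(1-\kappa^2)^{n/2}}{\sqrt n}\le\frac{Ce^h}{p\sqrt n}.
\end{equation}

Now draw the $u_j$ independently and uniformly. Given $u_j$ and $y\in A(u_j)$, a union bound and \eqref{eq:cap} show that $y\notin A_j$ has probability at most $Cn^{-1/4}\le1/2$. By \eqref{eq:own}, $E\omega\ge ch/\sqrt n$, which proves the first claim.

Let $h=1$. For fixed $y$, apply \eqref{eq:cap} to a vector $u$ that minimizes $\langle y,u\rangle$ subject to $y\in A(u)$, if there is one. This gives $P(y\in A(u_j))\le C/(p\sqrt n)$. Given that the prior does not select the index $j$, the observation is independent of $u_j$. Hence $E(\gamma-\omega)\le C/\sqrt n$. For a small numerical constant $\delta>0$, the variable $\omega-\delta(\gamma-\omega)$ therefore has mean at least $c/\sqrt n$. Any realization that is at least as large as this mean satisfies both requirements.
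\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
(a) Take $h=\frac14\log n$, and let the columns of the design be the vectors from Lemma \ref{lem:code}. Let $y\in A_j$. By \eqref{eq:norms}, the criterion $\frac12\|y-X\beta\|^2+\lambda\|\beta\|_0$ equals $2n+O(\sqrt n)$ for the empty model, and it is at least $5n/2$ for models with two or more variables. The best model with one variable is $\{j\}$, with value $7n/4+O(\sqrt n)$. Thus $\hat\mu(y)=\langle y,u_j\rangle u_j$ and $\|r(y)\|\le2\sqrt n$. Only these values of $\hat\mu$ are used below.

If $\mu=\tau u_j$, the loss at $y$ is at most $4$. If $\mu\sim\mathcal N(\frac34y,\frac34I)$, then $\|\mu\|^2=3n+O_P(\sqrt n)$, and the loss is at least the squared norm of the part of $\mu$ orthogonal to $y$ and $u_j$, which is $3n/4+O_P(\sqrt n)$. So with probability at least $1/2$ we have both $\|\mu\|^2\le4n$ and $\Loss\ge n/2$.

No number is at distance less than $n/5$ from both $[0,4]$ and $[n/2,\infty)$. Given $Y=y$, the event
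\[
\{|\widehat L-\Loss|\ge n/5,\ \|\mu\|\le2\sqrt n\}
\]
therefore has at least half the posterior probability of $\tau u_j$. Its probability under the prior is then at least $\omega/2\ge cn^{-1/2}\log n$, which proves (a).

(b) Apply Lemma \ref{lem:code} with $h=1$ in dimension $d=\lfloor n^{2/3}\rfloor$, so that now $\tau=\sqrt{3d}$. Form $K=\lfloor n/d\rfloor\ge\sqrt d/2$ disjoint blocks of $d$ coordinates. Give the blocks independent copies of the prior, and let the remaining coordinates have mean zero. Let $i$ be the first block for which $y^{(i)}$ belongs to one of the sets $A_j$. Define $r(y)$ to be $\sqrt n\,u_j$ in that block and zero elsewhere. If there is no such block, let $r(y)=0$.

Condition on $Y=y$, with $i$ and $j$ as above. Then $S=\sqrt n\langle Z^{(i)},u_j\rangle$. If $\mu^{(i)}=\tau u_j$, then $|S|\le2\sqrt n$. Within the diffuse component, $Z^{(i)}$ is normal with mean $y^{(i)}/4$, so $S\ge\sqrt n(\tau-2)/4$ with probability at least $1/2$. Hence any statistic $\widehat S$ has an error of at least $\tau\sqrt n/10$ with at least half the posterior probability of $\tau u_j$. As the blocks are independent,
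\[
P\big(|\widehat S-S|\ge\tau\sqrt n/10\big)\ge\frac\omega2\sum_{i=1}^K(1-\gamma)^{i-1}=\frac{\omega}{2\gamma}\big(1-(1-\gamma)^K\big)\ge c,
\]
where we used $c/\sqrt d\le\omega\le\gamma\le C\omega$. Every statistic $\widehat L$ has the form \eqref{eq:est} for some $\widehat S$. Since $\tau\sqrt n\asymp n^{5/6}$ and $\|Z\|^2-n=O_P(\sqrt n)$, the claim follows from \eqref{eq:err}.
\end{proof}

\end{document}
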